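\documentclass[journal,10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}

\newcommand{\e}{\mathrm{e}}
\renewcommand{\j}{\mathrm{j}}
\newcommand{\trans}{\mathrm{T}}
\newcommand{\herm}{\mathrm{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ord}[1]{\mathcal{O}\{#1\}}
\newcommand{\ul}[1]{\underline{\bm #1}}
\newcommand{\Xss}{\bm X_{\mathrm{SS}}}
\newcommand{\Xnc}{\bm X_{\mathrm{NC}}}

\title{A Short Derivation of the Single Source Performance of
Multi-Dimensional ESPRIT-Type Algorithms with Spatial Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinwandt, Roemer, Haardt, and Del Galdo showed that, for one source on a
uniform $R$-dimensional grid, the spatially smoothed Standard and Unitary
ESPRIT algorithms and their two non-circular (NC) variants share one
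closed-form first-order mean square error (MSE). We give a short,
self-contained proof that treats the four algorithms together and uses no
perturbation expansion of singular vectors. ESPRIT takes the phase of the
lag-one correlation of the best rank-one approximation of the data. The
discarded singular components carry only second-order energy, so the data
may be used in place of their approximation. Forward-backward averaging and
NC preprocessing merely double the lag-one correlation of the data. Hence,
up to second-order terms, every algorithm returns the phase of the same
scalar, whatever the noise realization. The MSE then follows by counting
overlapping subarrays.
\end{abstract}

\begin{IEEEkeywords}
ESPRIT, spatial smoothing, non-circular sources, lag-one correlation, mean
square error.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{S}{patial} smoothing exchanges array aperture for additional
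snapshots, and the accuracy of ESPRIT depends on how this exchange is made.
For a single source on an $R$-dimensional ($R$-D) grid, the dependence was
determined by Steinwandt, Roemer, Haardt, and Del Galdo
\cite[Theorem~3]{source}. Their theorem gives one formula for the
first-order mean square error (MSE) of four algorithms: Standard ESPRIT,
Unitary ESPRIT, and their variants for strictly non-circular (NC) sources.
The optimal number of subarrays, the smoothing gain, and the asymptotic
efficiency in \cite{source} are all computed from this formula.

The proof in \cite{source} starts from the first-order expansions of the
signal subspace and of the ESPRIT eigenvalues \cite{li,roemer}. It derives
the covariance and pseudo-covariance matrices of the noise after smoothing,
forward-backward averaging (FBA), and NC preprocessing, and evaluates the
resulting quadratic forms in three separate computations. For the
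real-valued transformation in Unitary ESPRIT, it relies on
\cite{roemer,nc}. Perturbation analysis also underlies the earlier 1-D
results \cite{hua90,rao93}. The closest related work is that of Sahnoun,
Usevich, and Comon \cite{sahnoun} on ESPRIT for multilevel Hankel matrices,
which corresponds to the Standard algorithm with one snapshot. They simplify
the first-order expansion until the factors of the singular value
decomposition (SVD) disappear from it, and they obtain closed forms for one
tone.

In this paper, the SVD is removed \emph{before} anything is expanded. One
inequality and one symmetry reduce all four algorithms to the phase of the
same weighted sum of lag-one products. Only this scalar has to be
linearized. Subspace and eigenvalue expansions are not needed, nor are the
statistics of the preprocessed noise, and the variance is computed once.
No result of \cite{source} is assumed. In particular, its expressions for
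several sources are neither used nor rederived.

Several ingredients are classical. The phase of a weighted sum of lag-one
products is Kay's weighted linear predictor \cite{kay}. Its unweighted form
goes back to \cite{lank}, and its variance was studied in \cite{clarkson}.
The inequality is the rank-one case of the Eckart--Young theorem
\cite{eckart}. It also enters recent error bounds for ESPRIT \cite{huang},
as does the singular vector relation used in Appendix~\ref{app:real}. That
different SVD truncations agree to first order is known from the work of
Hua and Sarkar \cite{hua90,hua91}, and convolutions like our weights occur
in \cite{sahnoun}. Our contribution is the direct reduction of the four
algorithms to one predictor, which we have not seen elsewhere.

Sections~\ref{sec:data} and~\ref{sec:smooth} define the model and the
algorithms. Section~\ref{sec:perf} states and discusses the results, and
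Section~\ref{sec:concl} concludes. The two appendices contain the complete
proofs.

\textit{Notation:} We write $^\trans$, $^*$, $^\herm$, and $^+$ for
transpose, conjugate, conjugate transpose, and pseudo-inverse, $\otimes$
for the Kronecker product, and $\|\cdot\|$ for the Euclidean or Frobenius
norm. The matrix $\bm\Pi$ reverses the order of the coordinates; its size is
clear from the context. For $\ul M=(M_1,\ldots,M_R)$, the set
$[\ul M]=\prod_p\{0,\ldots,M_p-1\}$ is ordered lexicographically, so that
reversal maps $\bm m$ to $\ul M-\ul 1-\bm m$. A term $\Ord{\nu^k}$ is
bounded by $C\nu^k$ for all small $\nu$, where $C$ does not depend on the
noise. Phases are compared modulo $2\pi$, with differences taken in
$(-\pi,\pi]$.

\section{Data Model}
\label{sec:data}
One source with spatial frequencies
$\bm\mu=[\mu^{(1)},\ldots,\mu^{(R)}]^\trans$ is observed on a uniform
$M_1\times\cdots\times M_R$ grid. The $N$ snapshots at sensor $\bm m$ form
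the vector
\begin{equation}
\bm x_{\bm m}=\e^{\j\bm m^\trans\bm\mu}\,\bm s+\bm n_{\bm m}\in\mathbb C^N,
\qquad \bm m\in[\ul M],
\label{model}
\end{equation}
where the fixed symbol vector $\bm s\ne\bm0$ absorbs the choice of the phase
reference. The matrix with the rows $\bm x_{\bm m}^\trans$ is
$\bm X=\bm X_0+\bm N$, where $\bm N$ is the noise, and we set
$\nu=\|\bm N\|$. The noise is called circularly symmetric and white if
$\bm n=\operatorname{vec}\{\bm N\}$ has zero mean,
$\Ex\{\bm n\bm n^\herm\}=\sigma_{\rm n}^2\bm I$, and
$\Ex\{\bm n\bm n^\trans\}=\bm0$. The effective signal-to-noise ratio (SNR)
is then $\hat\rho=\|\bm s\|^2/\sigma_{\rm n}^2$.

For the two NC algorithms, the source is strictly non-circular, i.e.,
$\bm s=\e^{\j\varphi}\bm s_0$ with a real vector $\bm s_0$. In this case,
\eqref{model} gives
\begin{equation}
\bm\Pi\bm X_0^*=\gamma\bm X_0,\qquad
\gamma=\e^{-2\j\varphi}\,\e^{-\j(\ul M-\ul 1)^\trans\bm\mu}.
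\label{gamma}
\end{equation}
Throughout, we fix the mode $r$, denote the $r$-th unit vector of
$\mathbb Z^R$ by $\bm e$, and put $\lambda=\e^{\j\mu^{(r)}}$.

\section{$R$-D ESPRIT-Type Algorithms with Spatial Smoothing}
\label{sec:smooth}
We first describe the matrix that each algorithm processes and then the
estimate that it computes.

\subsection{Preprocessing}
Mode $p$ is divided into $L_p$ subarrays of $K_p=M_p-L_p+1$ sensors, where
$1\le L_p\le M_p$ and $L_r<M_r$. The smoothed matrix $\Xss$ has the
$1\times N$ block $\bm x_{\bm k+\bm\ell}^\trans$ in row $\bm k\in[\ul K]$
and block column $\bm\ell\in[\ul L]$.

The NC algorithms also smooth $\bm\Pi\bm X^*$ and place the result below
$\Xss$. The block $(\bm k,\bm\ell)$ of this lower half is
$\bm x_{\bm m}^\herm$ with
$\bm m=\ul M-\ul 1-\bm k-\bm\ell=(\ul K-\ul 1-\bm k)+(\ul L-\ul 1-\bm\ell)$.
The stacked matrix is therefore
\begin{equation}
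\Xnc=\begin{bmatrix}\Xss\\ \bm\Pi\Xss^*(\bm\Pi\otimes\bm I_N)\end{bmatrix}.
\label{xnc}
\end{equation}
The Unitary algorithms apply FBA in addition. Thus, Standard, Unitary, NC
Standard, and NC Unitary ESPRIT process, respectively,
\begin{equation}
\bm Y=\Xss,\qquad
\bm Y=\begin{bmatrix}\Xss&\bm\Pi\Xss^*\bm\Pi\end{bmatrix},\qquad
\bm Y=\Xnc,\qquad
\bm Y=\begin{bmatrix}\Xnc&\bm\Pi\Xnc^*\bm\Pi\end{bmatrix}.
\label{four}
\end{equation}

Let $\bm J_1$ and $\bm J_2$ select the rows $\bm k$ and $\bm k+\bm e$,
respectively, for $\bm k\in[\ul K-\bm e]$. On the stacked NC matrices, the
same symbols stand for $\bm I_2\otimes\bm J_1$ and $\bm I_2\otimes\bm J_2$.
In both cases, reversal exchanges the two selections:
\begin{equation}
\bm J_1\bm\Pi=\bm\Pi\bm J_2,\qquad \bm J_2\bm\Pi=\bm\Pi\bm J_1.
\label{swap}
\end{equation}
Without noise, the columns of $\Xss$ are multiples of
$\bm a=[\e^{\j\bm k^\trans\bm\mu}]_{\bm k\in[\ul K]}$. By \eqref{gamma},
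those of $\Xnc$ are multiples of $[1,\gamma]^\trans\otimes\bm a$. The map
$\bm z\mapsto\bm\Pi\bm z^*$ sends each of these two vectors to a multiple of
itself, so FBA preserves the noise-free column space. Consequently, every
matrix in \eqref{four} satisfies
\begin{equation}
\bm Y=\bm Y_0+\bm E,\qquad \operatorname{rank}\bm Y_0=1,\qquad
\bm J_2\bm Y_0=\lambda\bm J_1\bm Y_0,\qquad \|\bm E\|=\Ord{\nu},
\label{rankone}
\end{equation}
where $\bm Y_0$ is its noise-free value.

\subsection{Frequency Estimates}
Let $\bm u$ be a dominant left singular vector of $\bm Y$, of unit norm.
Solving the shift invariance equation by least squares (LS) gives
\begin{equation}
\hat\mu^{(r)}=\arg\Gamma,\qquad \Gamma=(\bm J_1\bm u)^+\bm J_2\bm u .
\label{ls}
\end{equation}
This is the output of the two Standard algorithms. Applied to the two FBA
matrices in \eqref{four}, it is also the form in which \cite{source}
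evaluates the Unitary algorithms.

We treat the real-valued implementation of the Unitary algorithms
\cite{unitary,nc} as well. Let $\bm Q$ denote unitary matrices of the
required sizes with $\bm\Pi\bm Q^*=\bm Q$. After FBA, the matrix
$\bm Q^\herm\bm Y\bm Q$ is real, and so are
$\bm C_1=\bm Q^\herm(\bm J_1+\bm J_2)\bm Q$ and
$\bm C_2=\j\bm Q^\herm(\bm J_1-\bm J_2)\bm Q$. With a real dominant left
singular vector $\bm f$ of $\bm Q^\herm\bm Y\bm Q$, the estimate is
\begin{equation}
\hat\mu^{(r)}=2\arctan\omega,\qquad \omega=(\bm C_1\bm f)^+\bm C_2\bm f .
\label{real}
\end{equation}
Since $\omega$ estimates $\tan(\mu^{(r)}/2)$, this implementation
presupposes $\lambda\ne-1$. We assume this for \eqref{real} only.

\section{Performance in the Single Source Case}
\label{sec:perf}
The first result is deterministic and identifies the four algorithms with
one predictor. The second is the MSE formula.

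\subsection{Reduction to a Lag-One Correlation}
For $\bm m\in\mathbb Z^R$, let $w_{\bm m}$ be the number of subarrays that
contain both of the sensors $\bm m$ and $\bm m+\bm e$, and let $G$ be the
lag-one correlation with these weights:
\begin{equation}
w_{\bm m}=\#\{(\bm k,\bm\ell)\in[\ul K-\bm e]\times[\ul L]:
\bm k+\bm\ell=\bm m\},\qquad
G=\sum_{\bm m\in[\ul M-\bm e]}w_{\bm m}\,\bm x_{\bm m}^\herm\bm x_{\bm m+\bm e}.
\label{weights}
\end{equation}
With $W=\sum_{\bm m}w_{\bm m}$, the noise-free value of $G$ is
$\lambda W\|\bm s\|^2\ne0$.

\begin{thm}
\label{thm:red}
For each of the four algorithms, in the form \eqref{ls} or \eqref{real},
\begin{equation}
\hat\mu^{(r)}=\arg G+\Ord{\nu^2}.
\label{reduction}
\end{equation}
\end{thm}
\begin{IEEEproof}
The argument is in Appendix~\ref{app:red}.
\end{IEEEproof}

\subsection{Closed-Form MSE}
As in \cite{source}, the first-order MSE is the second moment of the part of
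$\Delta\mu^{(r)}=\hat\mu^{(r)}-\mu^{(r)}$ that is linear, over $\mathbb R$,
in the noise. Equations \eqref{mse} and \eqref{cp} below are the statement
of \cite[Theorem~3]{source}.

\begin{thm}
\label{thm:mse}
Let $\xi_{\bm m}=\e^{-\j\bm m^\trans\bm\mu}\,\bm s^\herm\bm n_{\bm m}/\|\bm s\|^2$.
With spatial smoothing, the errors of $R$-D Standard, Unitary, NC Standard,
and NC Unitary ESPRIT all satisfy
\begin{equation}
\Delta\mu^{(r)}=D+\Ord{\nu^2},\qquad
D=\frac1W\sum_{\bm m\in[\ul M]}(w_{\bm m-\bm e}-w_{\bm m})
\operatorname{Im}\xi_{\bm m}.
\label{linear}
\end{equation}
In circularly symmetric white noise, their first-order MSE is
\begin{equation}
\Ex\{D^2\}=\frac1{\hat\rho}\cdot
\Bigg(\prod_{p\ne r}\frac{c_p}{K_p^2L_p^2}\Bigg)\cdot
\begin{cases}
\dfrac{1}{(M_r-L_r)^2L_r}&\text{if }L_r\le M_r/2,\\[2.5ex]
\dfrac{1}{(M_r-L_r)L_r^2}&\text{if }L_r>M_r/2,
\end{cases}
\label{mse}
\end{equation}
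where, with $h_p=\min\{L_p,M_p-L_p\}$,
\begin{equation}
c_p=\tfrac13(h_p+1)\big(h_p(2h_p-3M_p-2)+6K_pL_p\big)-K_pL_p .
\label{cp}
\end{equation}
Moreover, if $\sigma_{\rm n}\to0$ while the distribution of
$\bm N/\sigma_{\rm n}$ stays fixed, then the exact MSE satisfies
$\Ex\{(\Delta\mu^{(r)})^2\}/\Ex\{D^2\}\to1$.\footnote{Where large noise
leaves an estimate undefined or ambiguous, any measurable choice may be
made.}
\end{thm}
\begin{IEEEproof}
The argument is in Appendix~\ref{app:mse}.
\end{IEEEproof}

\subsection{Discussion}
Equation \eqref{linear} holds for each noise realization. The four
algorithms therefore have equal first-order errors in colored or
non-circular noise as well.

As an example, take a $6\times6$ grid with $L_1=L_2=2$ and $r=1$. The
weights are the outer product of $(1,2,2,2,1)$ and $(1,2,2,2,2,1)$, so that
$W=80$. The first factor, padded with zeros, has four unit steps, and the
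squares of the second sum to $18$. Each $\operatorname{Im}\xi_{\bm m}$ has
variance $1/(2\hat\rho)$. Thus, \eqref{linear} gives
$\Ex\{D^2\}=4\cdot18/(2\hat\rho\cdot80^2)=9/(1600\hat\rho)$, in agreement
with \eqref{mse}.

Formula \eqref{mse} is the first-order MSE for every $N$ and
$\sigma_{\rm n}$. The final assertion of Theorem~\ref{thm:mse}, however,
cannot be extended to $N\to\infty$ at a fixed noise level. Take $R=1$,
$M_1=2$, $L_1=1$, $\mu^{(1)}=0$, all symbols equal to one, and circularly
symmetric white Gaussian noise. The $2\times2$ matrix $\bm X\bm X^\herm$ is
a nonnegative combination of $\bm u\bm u^\herm$ and $\bm I$, so Standard
ESPRIT almost surely returns exactly $\arg(\bm x_0^\herm\bm x_1)$. By the
central limit theorem, $\sqrt N\Delta\mu^{(1)}$ tends to a centered normal
law of variance $\sigma_{\rm n}^2+\sigma_{\rm n}^4/2$, whereas
$N\,\Ex\{D^2\}=\sigma_{\rm n}^2$.

\section{Conclusion}
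\label{sec:concl}
For one source, the four spatially smoothed ESPRIT-type algorithms agree to
first order with one weighted lag-one predictor. Its weights count
overlapping subarrays and form a product of trapezoids. In the MSE formula
of \cite{source}, the two cases come from the height of the trapezoid in the
estimated mode, and the constants $c_p$ are the energies of the trapezoids
in the other modes.

\appendices
\section{Proof of Theorem \ref{thm:red}}
\label{app:red}
For a matrix or column vector $\bm Z$, define its lag-one correlation
\begin{equation*}
g(\bm Z)=\tr\{(\bm J_1\bm Z)^\herm\bm J_2\bm Z\}
=\tr\{\bm J_1^\trans\bm J_2\,\bm Z\bm Z^\herm\}.
\end{equation*}
Then $g(\Xss)=G$ by \eqref{weights}, and
$\Gamma=g(\bm u)/\|\bm J_1\bm u\|^2$ has the phase of $g(\bm u)$ whenever
$g(\bm u)\ne0$.

\subsection{Removing FBA and NC Preprocessing}
By \eqref{swap}, conjugate reversal preserves $g$:
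\begin{equation*}
g(\bm\Pi\bm Z^*)=\tr\{(\bm J_2\bm Z)^\trans(\bm J_1\bm Z)^*\}=g(\bm Z).
\end{equation*}
Column permutations preserve $g$, too. The values of $g$ add when two
matrices are placed side by side. They also add under the stacking in
\eqref{xnc}, because the NC selection matrices are block diagonal. Hence,
FBA and NC preprocessing each double $g$, and
\begin{equation}
g(\bm Y)=\beta G\qquad\text{with }\beta\in\{1,2,4\}.
\label{double}
\end{equation}

\subsection{Removing the SVD}
Write $\bm Y\bm Y^\herm=\sum_i\sigma_i^2\bm u_i\bm u_i^\herm$ with
orthonormal $\bm u_i$ and $\bm u_1=\bm u$. Then
$g(\bm Y)=\sum_i\sigma_i^2g(\bm u_i)$, and $|g(\bm u_i)|\le1$ by the
Cauchy--Schwarz inequality. The orthogonal projector $\bm P$ onto the column
space of $\bm Y_0$ has rank one, so $\|\bm P\bm Y\|\le\sigma_1$. Therefore,
\begin{equation}
|g(\bm Y)-\sigma_1^2g(\bm u)|\le\sum_{i\ge2}\sigma_i^2
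\le\|\bm Y\|^2-\|\bm P\bm Y\|^2=\|(\bm I-\bm P)\bm E\|^2\le\|\bm E\|^2 .
\label{key}
\end{equation}
With \eqref{double}, this gives $\sigma_1^2g(\bm u)=\beta G+\Ord{\nu^2}$.
Since $G$ has a nonzero limit as $\nu\to0$, taking phases proves
\eqref{reduction} for the estimate \eqref{ls} and all four matrices.

\subsection{The Real-Valued Implementation}
\label{app:real}
As $\bm Q$ is unitary, we may take $\bm u=\bm Q\bm f$. Put
$\bm b_k=\bm J_k\bm u$ for $k=1,2$. We have $\sigma_1\to\|\bm Y_0\|>0$ as
$\nu\to0$, so $\|\bm b_1\|\ge|g(\bm u)|$ stays away from zero by
\eqref{double} and \eqref{key}. Since $\bm u=\bm Y\bm v/\sigma_1$ for a unit
vector $\bm v$, \eqref{rankone} yields
\begin{equation*}
\bm b_2-\lambda\bm b_1=(\bm J_2-\lambda\bm J_1)\bm E\bm v/\sigma_1=\Ord{\nu}.
\end{equation*}
Thus, $\Gamma=\bm b_1^+\bm b_2=\lambda+\Ord{\nu}$, and the LS residual
$\bm\delta=\bm b_2-\Gamma\bm b_1$, which is orthogonal to $\bm b_1$, is
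$\Ord{\nu}$.

Let $\bm t=\bm b_1+\bm b_2=(1+\Gamma)\bm b_1+\bm\delta$. As $\lambda\ne-1$,
the factor $1+\Gamma$ stays away from zero. Equation \eqref{real} reads
$\omega=\j\,\bm t^\herm(\bm b_1-\bm b_2)/\bm t^\herm(\bm b_1+\bm b_2)$, and
so
\begin{equation*}
\e^{\j\hat\mu^{(r)}}=\frac{1+\j\omega}{1-\j\omega}
=\frac{\bm t^\herm\bm b_2}{\bm t^\herm\bm b_1}
=\Gamma+\frac{\|\bm\delta\|^2}{(1+\Gamma^*)\|\bm b_1\|^2}
=\Gamma+\Ord{\nu^2}.
\end{equation*}
Hence, the estimates \eqref{real} and \eqref{ls} differ by $\Ord{\nu^2}$.
\qed

\section{Proof of Theorem \ref{thm:mse}}
\label{app:mse}
\subsection{Linearization}
Multiplying out \eqref{model} gives
\begin{equation*}
\bm x_{\bm m}^\herm\bm x_{\bm m+\bm e}
=\lambda\|\bm s\|^2(1+\xi_{\bm m}^*+\xi_{\bm m+\bm e})
+\bm n_{\bm m}^\herm\bm n_{\bm m+\bm e}.
\end{equation*}
We sum with the weights $w_{\bm m}$ and use
$\arg(1+z)=\operatorname{Im}z+\Ord{|z|^2}$ to obtain
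\begin{equation*}
\arg G=\mu^{(r)}+\frac1W\sum_{\bm m\in[\ul M-\bm e]}w_{\bm m}
(\operatorname{Im}\xi_{\bm m+\bm e}-\operatorname{Im}\xi_{\bm m})+\Ord{\nu^2}.
\end{equation*}
The weights vanish outside $[\ul M-\bm e]$, so an index shift and
Theorem~\ref{thm:red} give \eqref{linear}. In circularly symmetric white
noise, the variables $\operatorname{Im}\xi_{\bm m}$ are uncorrelated, with
mean zero and variance $1/(2\hat\rho)$. Hence,
\begin{equation}
\Ex\{D^2\}=\frac1{2\hat\rho}\cdot
\frac{\sum_{\bm m}(w_{\bm m-\bm e}-w_{\bm m})^2}{(\sum_{\bm m}w_{\bm m})^2}.
\label{quotient}
\end{equation}

\subsection{Counting}
Let $\tau_{A,B}(m)$ count the solutions of $k+\ell=m$ in integers
$0\le k<A$ and $0\le\ell<B$. By \eqref{weights},
\begin{equation*}
w_{\bm m}=\tau_{M_r-L_r,L_r}(m_r)\prod_{p\ne r}\tau_{K_p,L_p}(m_p),
\end{equation*}
so both sums in \eqref{quotient} factor over the modes. For the
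denominator, we use $\sum_m\tau_{A,B}(m)=AB$.

The sequence $\tau_{A,B}$ is a trapezoid: it rises from $0$ to $\min\{A,B\}$
in unit steps, stays there, and returns to $0$ in unit steps. Mode $r$
therefore contributes $2h_r$ to the numerator.

A mode $p\ne r$ contributes $\sum_m\tau_{K_p,L_p}(m)^2$. This counts the
solutions of $k+\ell=k'+\ell'$. Sorting them by $i=k-k'=\ell'-\ell$ and
using $K_p+L_p=M_p+1$, we find that their number is
\begin{align*}
\sum_{|i|\le h_p}(K_p-|i|)(L_p-|i|)
&=(2h_p+1)K_pL_p-(M_p+1)h_p(h_p+1)+\tfrac13h_p(h_p+1)(2h_p+1)\\
&=c_p .
\end{align*}
Consequently, \eqref{quotient} becomes
\begin{equation*}
\Ex\{D^2\}=\frac1{\hat\rho}\cdot\frac{\min\{L_r,M_r-L_r\}}{(M_r-L_r)^2L_r^2}
\prod_{p\ne r}\frac{c_p}{K_p^2L_p^2},
\end{equation*}
which is \eqref{mse}.

\subsection{The High SNR Limit}
By \eqref{linear} and $|\Delta\mu^{(r)}|\le\pi$, there is a constant $C$
with $|\Delta\mu^{(r)}|\le C\nu$ for \emph{all} $\bm N$. Write
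$\bm N=\sigma_{\rm n}\bm N_1$. Then $(\Delta\mu^{(r)}/\sigma_{\rm n})^2$ is
bounded by the integrable variable $C^2\|\bm N_1\|^2$. By \eqref{linear}, it
converges pointwise to $(D/\sigma_{\rm n})^2$, which depends only on
$\bm N_1$. Dominated convergence gives the final assertion. \qed

\end{document}
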